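\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\def\HS{{\mathtt{HS}}}
\def\GR{\Gamma_{\{M_k\}}(X)}
\def\GB{\Gamma_{(M_k)}(X)}

\begin{document}

\title[Eigenfunction expansions in Komatsu classes]
{Eigenfunction expansions in Komatsu classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46F05; Secondary 35P10}
\keywords{Komatsu classes; ultradistributions; eigenfunction expansions.}

\begin{abstract}
Dasgupta and Ruzhansky described ultradifferentiable functions and
ultradistributions on a compact manifold by the size of their coefficients with
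respect to the eigenfunctions of an elliptic operator. We derive their theorems, of
both Roumieu and Beurling type, from one elementary inequality. The proof needs no
Weyl law, no estimates for the associated function, and no theory of sequence
spaces. Of the two growth conditions on the weight sequence we keep only stability,
and we show that it is necessary for logarithmically convex sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a positive elliptic operator of order $\nu$ on a compact manifold $X$,
with distinct eigenvalues $\lambda_l$ and spectral projections $P_l$. For analytic
$X$ and an analytic differential operator $E$, Seeley \cite{See69} proved that $\phi$
is analytic exactly when $\|P_l\phi\|_{L^2}$ decays exponentially in
$\lambda_l^{1/\nu}$. Dasgupta and Ruzhansky \cite{DR16} extended this to the classes
determined by a weight sequence $\{M_k\}$ through the norms
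\begin{equation}\label{EQ:norm}
\|\phi\|_h:=\sup_{k\geq0}\frac{\|E^k\phi\|_{L^2(X)}}{h^{\nu k}M_{\nu k}},
\qquad h>0,
\end{equation}
and to the dual classes. The rate of decay is then given by the associated function
$M$ of the sequence.

Our purpose is to give a shorter proof. It starts from the observation that
$e^{M(\lambda_l^{1/\nu}/h)}$ is just the norm \eqref{EQ:norm} of a normalised
eigenfunction. The theorem therefore compares $\|\phi\|_h$ with
$\sup_l\|P_l\phi\|_h$, and it follows from
\begin{equation}\label{EQ:chain}
\sup_l\|P_l\phi\|_{Bh}\;\leq\;\|\phi\|_{Bh}\;\leq\;\sum_l\|P_l\phi\|_{Bh}
\;\leq\;C_h\sup_l\|P_l\phi\|_h,
\end{equation}
where $B\geq1$ is a fixed constant. The first step holds because $P_l$ is a
contraction commuting with $E$, and the second is the triangle inequality. The third
holds because applying $1+E$ only multiplies $h$ by a constant. The same chain gives
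the Beurling case and the description of the duals.

Let us compare this with earlier arguments. The proofs in \cite{DR16} use eigenvalue
asymptotics, bounds for multiplicities, $L^\infty$-bounds for eigenfunctions coming
from the local Weyl law, and several inequalities for $M$ based on a moderate growth
condition. Ultradistributions are reached there through $\alpha$-duals. The shortest
treatment known to us is that of Vu\v{c}kovi\'c and Vindas
\cite[Theorem 4.1]{VV16}, written for Shubin operators on $\mathbb R^n$ and
logarithmically convex sequences. They already dispense with moderate growth, and the
principle that stability absorbs a polynomial loss, which we also use, is present in
their work. Their proof combines the Weyl asymptotics with Komatsu's inequality
\cite[Proposition 3.4]{Kom73} for $M$ to compare weighted $\ell^2$- and
$\ell^\infty$-spaces, and then takes duals of sequence spaces. Working with
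\eqref{EQ:chain} removes these steps. Apart from the existence of the eigenbasis, we
only need the basic elliptic estimate and the Sobolev embedding.

For the periodic case see Gorbachuk \cite{Gor82} and Taguchi \cite{Tag87}, and for
compact Lie groups see \cite{DR14}. Spectral descriptions of ultradifferentiable
vectors of abstract operators go back to the school of Gorbachuk, see \cite{Mar04}
and the references there. The results of \cite{DR16} have been applied to global
hypoellipticity \cite{AM21} and to quantitative uniqueness \cite{BP26}.

The results are stated in Section \ref{SEC:results}, and the main theorem is proved
in Section \ref{SEC:proofs}. Sections \ref{SEC:alpha} and \ref{SEC:ultra}, which are
independent of each other, treat $\alpha$-duals and ultradistributions. The last two
sections are complements and play no part in these proofs. Section \ref{SEC:analytic}
identifies the classes in local coordinates on analytic manifolds, and Section
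\ref{SEC:sharp} shows that our hypothesis is sharp.

Throughout, $\|\cdot\|$ is the norm of $L^2(X)$, and constants $C$ may change from
line to line. Statements of \cite{DR16} are numbered as in its arXiv version.

\section{Formulation of results on compact manifolds}\label{SEC:results}

Let $X$ be a closed smooth manifold of dimension $n$ with a smooth positive density,
and let $E\geq0$ be a self-adjoint elliptic pseudo-differential operator on $X$ of
order $\nu\in\mathbb N$. We take two facts from the basic elliptic theory, see
\cite[\S\S7--8]{Shu87}. First, $L^2(X)$ is the orthogonal sum of the eigenspaces
$H_l=\ker(E-\lambda_l)$, where $0=\lambda_0<\lambda_1<\cdots\to\infty$. They consist
of smooth functions and have finite dimensions $d_l$, with $d_0=0$ allowed. Second,
the norms of the $L^2$-Sobolev spaces $W^{s}$ satisfy
\begin{equation}\label{EQ:elliptic}
\|f\|_{W^{\nu k}}\leq C_k\|(1+E)^kf\|,\qquad f\in C^\infty(X),\ k\in\mathbb N.
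\end{equation}
We fix an integer $r>n/(2\nu)$. The Sobolev embedding then gives
\begin{equation}\label{EQ:Sobolev}
\|f\|_{L^\infty}\leq c\,\|(1+E)^rf\|,\qquad f\in C^\infty(X).
\end{equation}

Choose an orthonormal basis $e_l^1,\dots,e_l^{d_l}$ of $H_l$, and let $P_l$ be the
orthogonal projection onto $H_l$. Put
$$
\mu_l:=\lambda_l^{1/\nu},\qquad
\widehat\phi(l):=\big((\phi,e_l^j)_{L^2}\big)_{j=1}^{d_l}\in\mathbb C^{d_l}.
$$
With $\|\cdot\|_\HS$ denoting the Euclidean norm, we have
$\|\widehat\phi(l)\|_\HS=\|P_l\phi\|$.

Let $\{M_k\}$ be a positive sequence with $M_k^{1/k}\to\infty$ and
\begin{enumerate}
\item[(M.0)] $M_0=1$;
\item[(M.1)] (stability) $M_{k+1}\leq AH^kM_k$ for all $k\geq0$, with some
$A,H\geq1$.
\end{enumerate}
These assumptions are in force everywhere, except that (M.1) is dropped in
Proposition \ref{PROP:sharp}. They are weaker than those of \cite{DR16}, which include
(M.2) $M_{2k}\leq AH^{2k}M_k^2$ and a lower bound $k!\leq C\theta^kM_k$. The
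associated function
$$
M(t):=\sup_{k\geq0}\log\frac{t^{\nu k}}{M_{\nu k}}\quad(t>0),\qquad M(0):=0,
$$
is finite and non-decreasing. Omitting $k=0$ here, or $l=0$ below, as is done in
\cite{DR16}, affects only the constants in the statements.

\begin{defi}
A function $\phi\in C^\infty(X)$ belongs to the Roumieu class $\GR$ if the norm
$\|\phi\|_h$ in \eqref{EQ:norm} is finite for some $h>0$. It belongs to the Beurling
class $\GB$ if this norm is finite for every $h>0$.
\end{defi}

We write $\|\phi\|_{h,\infty}$ for \eqref{EQ:norm} with $L^\infty$ in place of $L^2$.
These norms define the same classes, see \eqref{EQ:Linf}.

The following is the main theorem of \cite{DR16}, namely Theorem 2.4 there together
with the first part of Theorem 2.8.

\begin{theorem}\label{THM:main}
A function $\phi\in L^2(X)$ lies in $\GR$ (respectively, in $\GB$) if and only if for
some (respectively, every) $L>0$ there is $C>0$ with
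\begin{equation}\label{EQ:decay}
\|\widehat\phi(l)\|_\HS\leq C\exp\big(-M(L\lambda_l^{1/\nu})\big),\qquad l\geq0.
\end{equation}
\end{theorem}

\begin{defi}
A linear form $u$ on $\GR$ belongs to $\Gamma'_{\{M_k\}}(X)$ if for every $h>0$ it
satisfies an estimate $|u(\phi)|\leq K_h\|\phi\|_{h,\infty}$. A linear form on $\GB$
belongs to $\Gamma'_{(M_k)}(X)$ if it satisfies such an estimate for some $h>0$.
\end{defi}

We set $\widehat u(l):=(u(e_l^j))_{j=1}^{d_l}$, so that $\|\widehat u(l)\|_\HS$ is the
norm of the restriction of $u$ to $H_l$. In \cite{DR16} the form is evaluated at
$\overline{e_l^j}$ instead. This gives the same norm when $E$ commutes with complex
conjugation, and in general it amounts to replacing $E$ by its complex conjugate. The
next result is Theorem 2.7 of \cite{DR16} and its Beurling counterpart.

\begin{theorem}\label{THM:ultra}
The map $u\mapsto\widehat u$ is a bijection from $\Gamma'_{\{M_k\}}(X)$
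(respectively, from $\Gamma'_{(M_k)}(X)$) onto the set of sequences
$v_l\in\mathbb C^{d_l}$ such that for every (respectively, some) $L>0$ there is $K>0$
with
\begin{equation}\label{EQ:growth}
\|v_l\|_\HS\leq K\exp\big(M(L\lambda_l^{1/\nu})\big),\qquad l\geq0.
\end{equation}
\end{theorem}

On an analytic manifold the classes are the usual Denjoy--Carleman classes. This is a
version of the theorem of elliptic iterates \cite{KN62,Kom62}; see \cite{Fur22} for
its history and for more general coefficients. We include a direct proof, so that the
Gevrey case does not rest on an outside result.

\begin{theorem}\label{THM:local}
Let $X$ be analytic and let $E$ be a differential operator with analytic coefficients.
Suppose that $k!\leq C_\theta\theta^kM_k$ for some (respectively, every) $\theta>0$.
Then $\phi\in C^\infty(X)$ lies in $\GR$ (respectively, in $\GB$) if and only if, on
each compact subset of each analytic chart,
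$$
|\partial^\alpha\phi|\leq C_hh^{|\alpha|}M_{|\alpha|}\quad\text{for all }\alpha
$$
holds for some (respectively, every) $h>0$.
\end{theorem}

\begin{corollary}\label{COR:Gevrey}
For such $X$ and $E$ and for $s\geq1$, a function $\phi\in L^2(X)$ is in the Gevrey
class $\gamma^s(X)$ if and only if
$\|\widehat\phi(l)\|_\HS\leq C\exp(-L\lambda_l^{1/(s\nu)})$ for some $C,L>0$ and all
$l$. The case $s=1$ is Seeley's theorem.
\end{corollary}

\begin{remark}
{\rm For operators that are merely smooth the classes do depend on $E$, contrary to
\cite[Theorem 2.3(i)]{DR16}. On the circle take $M_k=k!$ and a smooth non-analytic
function $\psi>0$. The operator $-\partial^2+\psi''/\psi=V^*V$, where
$V=\partial-\psi'/\psi$, annihilates $\psi$, so its Roumieu class contains $\psi$. The
Roumieu class of $-\partial^2$ contains only analytic functions. This does not affect
Theorems \ref{THM:main} and \ref{THM:ultra}, in which $E$ is fixed.}
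\end{remark}

Finally, condition (M.1) cannot be weakened.

\begin{proposition}\label{PROP:sharp}
Let $E$ be classical, and let $\{M_k\}$ be logarithmically convex with $M_0=1$ and
$M_k^{1/k}\to\infty$. If the Roumieu assertion of Theorem \ref{THM:main} holds, then
$\{M_k\}$ satisfies {\rm (M.1)}.
\end{proposition}

\section{Proofs}\label{SEC:proofs}

If $g\in H_l$, then $E^kg=\mu_l^{\nu k}g$. Comparing the definitions of $\|\cdot\|_h$
and $M$, we see that
\begin{equation}\label{EQ:eigen}
\|g\|_h=e^{M(\mu_l/h)}\|g\|,\qquad g\in H_l.
\end{equation}
Put $b:=H^\nu$ and $B:=b^{2r}$. Part (i) of the next lemma is the classical argument
showing that a Sobolev embedding is Hilbert--Schmidt.

\begin{lemma}\label{LEM:key}
Let $h>0$, $\phi\in C^\infty(X)$, and $g_l\in H_l$ for $l\geq0$. Then
\begin{itemize}
\item[(i)] $\sum_l(1+\lambda_l)^{-2r}<\infty$;
\item[(ii)] $\|(1+E)\phi\|_{bh}\leq C_h\|\phi\|_h$;
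\item[(iii)] $\sum_l\|g_l\|_{Bh}\leq C_h\sup_l\|g_l\|_h$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} Fix $x\in X$ and $N\in\mathbb N$, and let
$f=\sum_{l=1}^N(1+\lambda_l)^{-2r}\,\overline{e_l^1(x)}\,e_l^1$. Both $f(x)$ and
$\|(1+E)^rf\|^2$ equal $\sigma(x):=\sum_{l=1}^N(1+\lambda_l)^{-2r}|e_l^1(x)|^2$.
Thus \eqref{EQ:Sobolev} gives $\sigma(x)\leq c^2$. Integrate over $X$ and let
$N\to\infty$.

{\bf (ii)} Applying (M.1) $\nu$ times gives $M_{\nu k+\nu}\leq Cb^{\nu k}M_{\nu k}$.
Hence
$$
\|E^k(1+E)\phi\|\leq\|\phi\|_h\,h^{\nu k}\big(M_{\nu k}+h^\nu M_{\nu k+\nu}\big)
\leq C_h\|\phi\|_h\,(bh)^{\nu k}M_{\nu k}.
$$

{\bf (iii)} Applying (ii) $2r$ times gives
$$
(1+\lambda_l)^{2r}\|g_l\|_{Bh}=\|(1+E)^{2r}g_l\|_{Bh}\leq C_h\|g_l\|_h .
$$
Divide by $(1+\lambda_l)^{2r}$ and sum, using (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By \eqref{EQ:eigen}, condition \eqref{EQ:decay} says that $\sup_l\|P_l\phi\|_h\leq C$
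for $h=1/L$.

{\bf ``Only if'' part.} Since $\|E^kP_l\phi\|=\|P_lE^k\phi\|\leq\|E^k\phi\|$, we have
$\|P_l\phi\|_h\leq\|\phi\|_h$.

{\bf ``If'' part.} By Lemma \ref{LEM:key}(iii),
$\sum_l\|P_l\phi\|_{Bh}\leq C_h\sup_l\|P_l\phi\|_h<\infty$. In view of
\eqref{EQ:elliptic}, the series $\phi=\sum_lP_l\phi$ then converges in $C^\infty(X)$.
So $\phi$ is smooth, and $\|\phi\|_{Bh}<\infty$ by the triangle inequality.

As $B$ does not depend on $h$, this proves the Roumieu and the Beurling assertions
together.
\end{proof}

We record two consequences. The triangle inequality applied to the tails of the series
shows that
\begin{equation}\label{EQ:conv}
\|\phi\|_h<\infty\quad\Longrightarrow\quad
\Big\|\phi-\sum_{l\leq N}P_l\phi\Big\|_{Bh}\to0\quad\text{as }N\to\infty.
\end{equation}
Also, the finite volume of $X$, the estimate \eqref{EQ:Sobolev} and Lemma
\ref{LEM:key}(ii) give
\begin{equation}\label{EQ:Linf}
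\|\phi\|_h\leq C\|\phi\|_{h,\infty},\qquad
\|\phi\|_{b^rh,\infty}\leq c\|(1+E)^r\phi\|_{b^rh}\leq C_h\|\phi\|_h .
\end{equation}

\section{$\alpha$-duals}\label{SEC:alpha}

Here we recover the statements of \cite{DR16} on K\"othe duality. For a set $\Lambda$
of sequences $a_l\in\mathbb C^{d_l}$, its $\alpha$-dual $\Lambda^\wedge$ consists of
the sequences $v$ with $\sum_{l,j}|a_l(j)||v_l(j)|<\infty$ for all $a\in\Lambda$.

Let $\mathcal D_\exists$ and $\mathcal D_\forall$ be the spaces of sequences obeying
the decay bound \eqref{EQ:decay} for some and for every $L$. Define
$\mathcal G_\exists$ and $\mathcal G_\forall$ likewise by the growth bound
\eqref{EQ:growth}. Lemma \ref{LEM:key}(iii) with $g_l=e_l^1/\|e_l^1\|_{1/L}$ reads
\begin{equation}\label{EQ:sum}
\sum_le^{M(L\mu_l/B)-M(L\mu_l)}<\infty,\qquad L>0.
\end{equation}
In particular, every sequence in $\mathcal D_\exists$ is square summable. Theorem
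\ref{THM:main} therefore identifies $\GR$ with $\mathcal D_\exists$ and $\GB$ with
$\mathcal D_\forall$.

\begin{theorem}\label{THM:alpha}
The spaces $\mathcal D_\exists$ and $\mathcal G_\forall$ are $\alpha$-duals of each
other, and so are $\mathcal D_\forall$ and $\mathcal G_\exists$. In particular, $\GR$
and $\GB$ are perfect. Moreover, $v\in\mathcal G_\forall$ (respectively,
$v\in\mathcal G_\exists$) if and only if $\sum_le^{-M(L\mu_l)}\|v_l\|_\HS<\infty$ for
every (respectively, some) $L>0$.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{EQ:sum}. So does the absolute convergence of
the two pairings, by the Cauchy--Schwarz inequality in $\mathbb C^{d_l}$.

Conversely, let $\Lambda$ be one of the four spaces, let $w_L(l)=e^{\mp M(L\mu_l)}$ be
the bound defining it, and let $v\in\Lambda^\wedge$. Membership in $\Lambda$ depends
only on the lengths of the $a_l$, so we may turn each $a_l$ parallel to $v_l$. Hence
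$\sum_l\|a_l\|_\HS\|v_l\|_\HS<\infty$ for all $a\in\Lambda$.

If $\Lambda$ carries the index $\exists$, take $\|a_l\|_\HS=w_L(l)$ for $l\geq1$. This
shows that $w_L(l)\|v_l\|_\HS$ is bounded for every $L$, as required.

If $\Lambda$ carries the index $\forall$, suppose that $w_L(l)\|v_l\|_\HS$ is unbounded
for every $L$. Put $L_i=i$ for $\mathcal D_\forall$ and $L_i=1/i$ for
$\mathcal G_\forall$, and choose $l_1<l_2<\cdots$ with
$w_{L_i}(l_i)\|v_{l_i}\|_\HS\geq1$. Take $\|a_{l_i}\|_\HS=w_{L_i}(l_i)$, and $a_l=0$
for all other $l$. Then $a\in\Lambda$ because $M$ is non-decreasing, while the series
diverges. This is a contradiction.
\end{proof}

\section{Ultradistributions}\label{SEC:ultra}

\begin{proof}[Proof of Theorem \ref{THM:ultra}]
By \eqref{EQ:Linf}, we may use $\|\cdot\|_h$ instead of $\|\cdot\|_{h,\infty}$ in the
definition of the duals. If $|u(\phi)|\leq K\|\phi\|_h$, then restricting $u$ to $H_l$
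and using \eqref{EQ:eigen} gives $\|\widehat u(l)\|_\HS\leq Ke^{M(\mu_l/h)}$. This is
\eqref{EQ:growth} with $L=1/h$.

Conversely, let $v$ satisfy \eqref{EQ:growth} with $L=1/(Bh)$. By \eqref{EQ:eigen} and
Lemma \ref{LEM:key}(iii),
$$
\sum_l|v_l\cdot\widehat\phi(l)|\leq K\sum_l\|P_l\phi\|_{Bh}\leq KC_h\|\phi\|_h ,
$$
where the dot is the bilinear product. This holds for every $h$ in the Roumieu case
and for some $h$ in the Beurling case. So $u(\phi):=\sum_lv_l\cdot\widehat\phi(l)$
defines an element of the dual, and $\widehat u=v$.

Finally, given $u$ and $\phi$, in either case there is $h$ such that
$\|\phi\|_h<\infty$ and $u$ is bounded with respect to $\|\cdot\|_{Bh}$. By
\eqref{EQ:conv}, $u(\phi)=\sum_l\widehat u(l)\cdot\widehat\phi(l)$. Thus $\widehat u$
determines $u$.
\end{proof}

Comparing with Theorem \ref{THM:alpha}, we see that the duals and the $\alpha$-duals
coincide.

\section{Analytic manifolds}\label{SEC:analytic}

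The argument below uses the nested domains of Morrey and Nirenberg \cite{MN57}, as do
\cite{KN62,Kom62}, and an interpolation of Cartan--Gorny type \cite{Gny39}. We arrange
it so that the weight sequence does not enter the estimates.

\begin{proof}[Proof of Theorem \ref{THM:local}]
Write $Q_\rho=(-\rho,\rho)^n$. Near any point of an analytic chart, after a translation
and a dilation, $\overline{Q_2}$ lies in the chart and
$E=\sum_{|\beta|\leq\nu}a_\beta\partial^\beta$, with
$|\partial^\gamma a_\beta|\leq R^{|\gamma|+1}\gamma!$ on $Q_2$ for some $R\geq1$. Let
$k\geq1$ and $m=\nu k$. We claim that, with $C$ independent of $k$, $\alpha$ and
$\phi$,
\begin{align}
\|E^k\phi\|_{L^\infty(Q_1)}&\leq C^k\Big(m!\,\|\phi\|_{L^\infty(Q_2)}
+\max_{|\alpha|=m}\|\partial^\alpha\phi\|_{L^\infty(Q_2)}\Big),\label{EQ:I}\\
\|\partial^\alpha\phi\|_{L^\infty(Q_1)}&\leq C^k\big(m!\,\|\phi\|+\|E^k\phi\|\big),
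\qquad|\alpha|+n<m.\label{EQ:II}
\end{align}
These imply the theorem, by finite coverings with cubes $Q_1$ and the bound
$m!\leq C_\theta\theta^mM_m$. Indeed, in \eqref{EQ:II} take the least admissible $k$.
Then $m-|\alpha|\leq n+\nu$, so $M_m\leq C^{|\alpha|+1}M_{|\alpha|}$ by (M.1). In both
directions $h$ is replaced by a fixed multiple of $\max(h,\theta)$, which covers the
Beurling case as well.

To prove the claims, put $\tau=2Rm$, $\delta^\alpha=\tau^{-|\alpha|}\partial^\alpha$
and $T=\tau^{-\nu}E$. Note that $\tau^m\leq C^km!$. For $|\alpha|\leq m$ the Leibniz
formula gives
\begin{equation}\label{EQ:comm}
[\delta^\alpha,T]=\sum_{|\beta|\leq\nu}\ \sum_{0\neq\gamma\leq\alpha}
\binom\alpha\gamma\tau^{|\beta|-\nu-|\gamma|}(\partial^\gamma a_\beta)\,
\delta^{\alpha-\gamma+\beta}.
\end{equation}
Since $\binom\alpha\gamma\gamma!\leq m^{|\gamma|}$, each coefficient is at most
$R\,2^{-|\gamma|}$ in modulus. These bounds have a sum at most $C$, and only
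derivatives of order less than $|\alpha|+\nu$ occur.

\smallskip
{\bf Proof of \eqref{EQ:I}.} Let
$p_j(f)=\max_{|\alpha|\leq j}\|\delta^\alpha f\|_{L^\infty(Q_1)}$. By \eqref{EQ:comm},
$p_j(Tf)\leq Cp_{j+\nu}(f)$ for $j\leq m$. So the left side of \eqref{EQ:I} is at most
$C^k\tau^mp_m(\phi)$. Denote the bracket in \eqref{EQ:I} by $m!\,S$. It remains to show
that $p_m(\phi)\leq C^kS$.

For $x\in Q_1$, Taylor's formula shows that the polynomial
$\sum_{|\alpha|\leq m}\partial^\alpha\phi(x)y^\alpha/\alpha!$ is bounded by $2n^mS$ for
$y\in[-1,1]^n$. The coefficients of a polynomial of degree at most $m$ are at most
$(2e)^{nm}$ times its maximum modulus on this cube. In one variable this follows from
Lagrange interpolation at $m+1$ equidistant points, which gives the factor
$\sum_jm^m/(j!(m-j)!)\leq(2e)^m$, and one iterates over the variables. Hence
$|\partial^\alpha\phi(x)|\leq C^k\alpha!\,S\leq C^k\tau^{|\alpha|}S$ for
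$|\alpha|\leq m$, as required.

\smallskip
{\bf Proof of \eqref{EQ:II}.} For $0\leq j<m$ put $U_j=Q_{2-j/\tau}\supset Q_{3/2}$ and
$N_j(f)=\max_{|\alpha|\leq j}\|\delta^\alpha f\|_{L^2(U_j)}$. If $j<\nu$, then
$N_j(f)\leq C\tau^\nu(\|f\|+\|Tf\|)$ by \eqref{EQ:elliptic}.

If $j\geq\nu$, choose $\chi\in C_c^\infty(U_{j-1})$ equal to $1$ on $U_j$, with
$|\delta^\gamma\chi|\leq C$ for $|\gamma|\leq\nu$. Write a multi-index of length $j$ as
$\alpha+\beta$ with $|\beta|=\nu$, and let $g=\chi\delta^\alpha f$. By
\eqref{EQ:elliptic}, $\|\delta^\beta g\|\leq C(\|Tg\|+\|g\|)$, and
$$
Tg=\chi\delta^\alpha Tf-\chi[\delta^\alpha,T]f+[T,\chi]\delta^\alpha f .
$$
The last two terms, and $g$ itself, have norm at most $CN_{j-1}(f)$. Therefore
$$
N_j(f)\leq C\big(N_{j-\nu}(Tf)+N_{j-1}(f)\big).
$$
By induction on $j$, we get
$N_j(f)\leq C^{j+1}\tau^\nu\max_{\nu i\leq j+\nu}\|T^if\|$. For $j=m-1$ only $i\leq k$
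occur, and $\|T^i\phi\|\leq\|\phi\|+\|T^k\phi\|$ because $t^i\leq1+t^k$ for $t\geq0$.
Since $\tau^\nu\leq C^k$, this yields
$$
\|\partial^\alpha\phi\|_{L^2(Q_{3/2})}\leq C^k\big(\tau^m\|\phi\|+\|E^k\phi\|\big),
\qquad|\alpha|<m.
$$
The embedding $W^n(Q_{3/2})\subset L^\infty(Q_{3/2})$ now gives \eqref{EQ:II}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:Gevrey}]
The sequence $M_k=(k!)^s$ satisfies (M.1) and $k!\leq M_k$. Put $y=t^{1/s}$. From
$y^j/j!\leq e^y$ we get $M(t)\leq sy$. If $j$ is the largest multiple of $\nu$ not
exceeding $y/e$, then $y^j/j!\geq e^j$, so $M(t)\geq s(y/e-\nu)$. Now apply Theorems
\ref{THM:main} and \ref{THM:local}.
\end{proof}

\section{Necessity of stability}\label{SEC:sharp}

Proposition \ref{PROP:sharp} parallels the role of stability in the nuclearity of
Gelfand--Shilov spaces, see \cite{BJOS19}. Its proof is the only place where we use
spectral asymptotics. We need H\"ormander's theorem \cite{Hor68} that
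$\sum_{\mu_l\leq t}d_l=c_0t^n+O(t^{n-1})$ with $c_0>0$. It implies
$d_l=O(\mu_l^{n-1})$. Hence for large $t$ the interval $(t/2,t]$ contains at least
$c_1t$ of the distinct numbers $\mu_l$, where $c_1>0$.

\begin{proof}[Proof of Proposition \ref{PROP:sharp}]
By logarithmic convexity, the numbers $\rho_k=(M_{\nu k+\nu}/M_{\nu k})^{1/\nu}$
increase to infinity, and $e^{M(\rho_k)}=\rho_k^{\nu k}/M_{\nu k}$. Thus
$$
\lambda_l^ke^{-M(\mu_l)}\geq2^{-\nu k}M_{\nu k}
\qquad\text{whenever }\rho_k/2<\mu_l\leq\rho_k .
$$
Let $\phi=\sum_{l\geq1}e^{-M(\mu_l)}e_l^1$. Since
$e^{-M(\mu_l)}\leq M_{\nu r}\lambda_l^{-r}$, we have $\phi\in L^2(X)$ by Lemma
\ref{LEM:key}(i), whose proof does not use (M.1). By hypothesis, $\|\phi\|_h<\infty$
for some $h\geq1$. For large $k$, Plancherel's formula gives
$$
c_1\rho_k\,4^{-\nu k}M_{\nu k}^2\leq\|E^k\phi\|^2\leq Ch^{2\nu k}M_{\nu k}^2 ,
$$
so $\rho_k\leq C(2h)^{2\nu k}$. Logarithmic convexity also gives
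$M_{j+1}/M_j\leq\rho_k$ for $k=\lceil j/\nu\rceil$, and (M.1) follows.
\end{proof}

\end{document}
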